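# Prescribing the separatrices of an arbitrary germ of plane foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer proved that a non-dicritical foliation germ of second type can be unfolded onto any blow-up of the plane with the dual graph of its reduction. We remove the second type hypothesis and replace the plane by any rational surface singularity. For an arbitrary plane germ, dicritical or not, we then compute the exact codimension of the set of configurations reachable by unfoldings. When this codimension is zero the set is open and dense, and an example shows that it need not be everything.

## 1. Introduction

### 1.1 Setting

A *tree* is the germ $(M,D)$ of a resolution of a rational surface singularity along its exceptional curve $D=\bigcup D_i\ne\emptyset$. It is a *plane tree* if it is obtained by blowing up $(\mathbb C^2,0)$. The $D_i$ are smooth rational curves crossing normally, and the crossing points are called *corners*. Components are always labelled.

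A *family of trees* over a manifold $P$ is a submersion $\mathcal M\to P$ with a divisor $\mathcal D$, proper over $P$, such that the pair is locally a product and its fibres are trees. It is regarded as a germ along $\mathcal D$. A family over a compact set $K\subset\mathbb C^n$ is a family over a neighbourhood of $K$.

An *unfolding* is a codimension one foliation on $\mathcal M$ such that every point of $\mathcal D$ has coordinates $(x,y,t)$, with $t$ the parameter, in which the foliation and $\mathcal D$ do not depend on $t$. For plane trees these are Mattei's equisingular unfoldings [M]. They preserve the holonomy and the analytic types of the singular points. Two foliations are *linked* if a finite chain of unfoldings over connected bases joins them.

Let $\mathcal F$ be a germ of holomorphic foliation at $0\in\mathbb C^2$, and let $M_0$ be a reduction of $\mathcal F$. Thus its singular points are reduced, each component is invariant or *dicritical* (everywhere transverse), and no two dicritical components meet. The germ is *of second type* if no saddle-node has its weak separatrix in $D$. Each singular point other than a corner carries one formal separatrix transverse to $D$. These are the *isolated* separatrices.

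### 1.2 Previous results

Lins Neto [LN] constructed foliations with prescribed dual graph and holonomy, and Seguy [Se] also prescribed the analytic type of the divisor. The strongest results I know on prescribing the tree or the separatrices are due to Genzmer.

* By [G1], if $\mathcal F$ is **non-dicritical and of second type**, every tree with the same weighted dual graph as $M_0$ carries a foliation linked to $\mathcal F$. If moreover there are **no saddle-nodes**, every curve equisingular to the separatrix set is the separatrix set of a linked foliation. See [G3] for an application to quasi-homogeneous foliations.
* For dicritical foliations of second type, [G2] computes the space of **infinitesimal** obstructions and shows that it can be nonzero. The global realization question is raised there as the harder problem.

Later work treats foliations that are regular after one blow-up [CG] and the topological moduli of generalized curves [MMS]. The gluing constructions in [G4, GH] produce foliations along some curve of a given equisingularity class.

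### 1.3 New results

For an integer vector $d=(d_i)$ and a cycle $Z=\sum m_iD_i$, put $(d-Z)_i=d_i-Z\cdot D_i$. A *step* replaces $Z$ by $Z+D_i$, and its *degree* is $(d-Z)_i$. Start from $Z=0$ and make steps of negative degree for as long as possible. This is Enriques' *unloading* [CA]. Define
$$o(d)=\sum_{\text{steps}}(-1-\text{degree}).$$
By Lemma 2.1, the process stops and $o(d)$ does not depend on the choices made.

Let $\mathcal F$ be any germ. Let $C\neq\emptyset$ be a formal curve consisting of all isolated separatrices and finitely many other separatrices. In the non-dicritical case, $C$ is the whole formal separatrix set. On $M_0$, define:

* $v_i$, the number of points of $D_i$ that are corners or lie on the strict transform of $C$;
* $k_i=\sum k_s$, summed over the saddle-nodes $s$ whose weak separatrix lies in $D_i$, where $k_s+1$ is the Milnor number of $s$.

Put
$$(d_i,d_i^\flat)=\begin{cases}(k_i,\,0)&D_i\text{ invariant},\\(2-v_i,\,2-v_i)&D_i\text{ dicritical},\end{cases}\qquad o=o(d),\quad o^\flat=o(d^\flat).\tag{1}$$

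Let $M_N$ be obtained from $M_0$ by blowing up $N$ more times along each branch of $C$. Let $B_N$ be the space of sequences of infinitely near points with the same proximity relations as those defining $M_N$. It is a connected complex manifold, being a tower of fibrations whose fibres are points or punctured spheres. A point $b\in B_N$ defines a tree $M_b$, which records a reduction tree together with a jet of a curve. Set
$$R_N=\{b\in B_N:\ M_b\text{ carries a foliation linked to the lift of }\mathcal F\text{ to }M_N\}.$$

**Theorem A.** *Assume $o^\flat=0$. This holds for every non-dicritical germ, and more generally whenever $v_i\le2$ for all dicritical $D_i$.*

1. *$R_N=B_N$ for every $N\ge0$.*
2. *Let $S$ be the union of the convergent branches of $C$, and let $S'$ be any analytic curve equisingular to $S$. There is an unfolding from $\mathcal F$ to a topologically equivalent foliation that carries $S$ to $S'$. Likewise, $C$ can be carried to any equisingular formal curve, up to formal equivalence.*

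In particular, every curve equisingular to the separatrix set of a non-dicritical germ is the separatrix set of a linked germ, with no condition on saddle-nodes.

**Theorem B.** *Let $\mathcal F$ be arbitrary, and let $N$ exceed every coefficient of the final cycle in an unloading of $d$. Then $R_N$ is the image of a connected, second countable complex manifold under a holomorphic immersion of codimension exactly $o$. Moreover:*

1. *If $o>0$, then $R_N$ has measure zero.*
2. *If $o=0$, then $R_N$ is open and dense.*
3. *If $\mathcal F$ is of second type, then $R_N=B_N$ if and only if $o=0$.*
4. *There is an example with $o=0$ and $R_N\ne B_N$ for all large $N$.*

If $\mathcal F$ is of second type and $C$ is the zero set of a balanced equation in the sense of [G2], then $o$ is the dimension of Genzmer's obstruction space, by Lemma 2.1(iv). When $o=0<o^\flat$, I do not determine the nowhere dense set $B_N\setminus R_N$ in general.

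The existence statements come from a lifting theorem for whole families. A *marking* of a tree is a finite set $\Sigma\subset D$ that contains the corners and meets every component. In a family of marked trees, the points $s\in\Sigma$ extend to disjoint holomorphic sections $\sigma_s$ of $\mathcal D$.

**Theorem C.** *Let $\mathcal F$ be a foliation on a marked tree $(M,D,\Sigma)$, not necessarily plane, with singular set contained in $\Sigma$. Assume that each component is invariant or dicritical, and that no two dicritical components meet. Use (1) with $v_i=\#(\Sigma\cap D_i)$. Let $\mathcal M$ be a family of marked trees over a compact convex set $K\ni0$, with fibre $(M,D,\Sigma)$ at $0$.*

*(a) If $o(d^\flat)=0$, then $\mathcal F$ extends to an unfolding on $\mathcal M$. The singular points need not be reduced.*

*(b) If the singular points are reduced, $o(d)=0$ and $K=[0,1]$, then $\mathcal F$ extends to an unfolding over $[0,e^{\sqrt{-1}\,\epsilon}]$ for arbitrarily small real values of $\epsilon$.*

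By (a) and Lemma 4.1, a non-dicritical foliation on a rational singularity can be unfolded onto every other singularity with the same resolution graph.

The proofs use the gluing methods of [LN, M]. From [G1] we take the strategy of solving the problem to high order along $D$, and of recovering curves by extra blow-ups. The new point in Theorem C is to raise the order on one component at a time, along a computation sequence in the sense of Laufer [La]. Each step is then an interpolation problem on $\mathbb P^1$.

We freely use Cartan's Theorem B and Siu's theorem that a Stein subspace has a basis of Stein neighbourhoods [Si].

## 2. Unloading and vanishing

The intersection form of a tree is negative definite, so there is a cycle $A\ge D$ with $A\cdot D_i<0$ for all $i$. By Artin [A], rationality is equivalent to $\chi(\mathcal O_Y)\ge1$ for all cycles $Y>0$, so it depends only on the weighted graph. Coherent sheaves on $(M,D)$ have finite-dimensional $H^1$ and zero $H^2$.

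Call a vector bundle *nef* if its restriction to each $D_i$ is a sum of line bundles of degree $\ge0$. The next lemma is a form of Laufer's argument.

**Lemma 2.1.**

(i) *Unloading stops.*

(ii) *If an unloading of $d$ has only steps of degree $-1$, then for all large $n$ one can go from $0$ to $nA$ by steps of degree $\ge-1$.*

(iii) *Nef bundles have $H^1=0$.*

(iv) *If a line bundle $L$ has degrees $d$, then $h^1(L)=o(d)$.*

*Proof.* Take $W=nA$ with $d-W\ge0$. If $Z\le W$ and $(d-Z)_i<0$, then $(W-Z)\cdot D_i<0$, and hence $Z+D_i\le W$. So steps of negative degree never go beyond $W$. This proves (i).

For (ii), first unload. We reach a cycle $Z\le W$ with $d-Z\ge0$. If $Z\neq W$, add any component of $W-Z$, which is a step of degree $\ge0$, and unload again. Write the successive cycles as $Z+Y$. Initially $\chi(\mathcal O_Y)=1$. A step of negative degree at $D_j$ requires $Y\cdot D_j\ge1$, and
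$$1\le\chi(\mathcal O_{Y+D_j})=\chi(\mathcal O_Y)+1-Y\cdot D_j.$$
By induction, $\chi(\mathcal O_Y)=1$ and $Y\cdot D_j=1$ throughout. So these steps have degree $-1$. Repeat until $W$ is reached.

For (iii), apply (ii) to $d=0$. If $\mathcal E$ is nef, this filters $\mathcal E|_{nA}$ with graded pieces $\mathcal E(-Z)|_{D_i}$, whose summands have degree $\ge-1$. Thus $H^1(\mathcal E|_{nA})=0$ for large $n$. The theorem on formal functions gives $H^1(\mathcal E)=0$.

For (iv), a step of degree $e<0$ gives an exact sequence
$$0\to H^1(L(-Z-D_i))\to H^1(L(-Z))\to H^1(\mathcal O_{\mathbb P^1}(e))\to0.$$
The last term has dimension $-1-e$, and the final bundle $L(-Z)$ is nef. Every $d$ is the degree vector of a line bundle, since we can use divisors supported on transverse discs. ∎

**Lemma 2.2.** *Let $\mathcal M$ be a family of trees over a compact convex set $K$, and let $\mathcal E$ be a vector bundle that is nef on each fibre. Then $H^1(\mathcal E)=0$ on the germ of $\mathcal M$ along $\mathcal D|_K$.*

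*Proof.* We use simultaneous contraction [KS, R]. It gives a proper map $c$, over the base, from a neighbourhood of $\mathcal D$ onto a normal space, which contracts $\mathcal D$ to a section and is an isomorphism elsewhere. (The local contractions are unique, so they glue.)

Fix a parameter value, say $t=0$. Let $H_j$ be $H^1$ of the restriction of $\mathcal E$ to $\{t_1=\dots=t_j=0\}$, taken on the germ along the fibre of $\mathcal D$ at $0$. By Grauert's direct image theorem, $H_j$ is a finite module over the local ring of the contracted space. The last $H_j$ vanishes by Lemma 2.1(iii). The exact sequences
$$H_j\xrightarrow{\ t_{j+1}\ }H_j\to H_{j+1}$$
and Nakayama's lemma give $H_0=0$.

Hence $R^1c_*\mathcal E=0$. The section over $K$ is a Stein compact set and $c_*\mathcal E$ is coherent, so the Leray sequence finishes the proof. ∎

In $M_N$, each branch of $C$ has produced a chain $E_1,\dots,E_N$ with self-intersections $-2,\dots,-2,-1$. For a vector $d$ on $M_0$, let $d_N$ be its extension by zero. Let $e_N$ be the vector equal to $1$ on each $E_N$ and to $0$ elsewhere.

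**Lemma 2.3.** *We have $o(d_N)=o(d)$. If $N$ exceeds all coefficients of the final cycle of an unloading of $d$, then also $o(d_N+e_N)=o(d)$.*

*Proof.* Copy the unloading of $d$. After each step at $D_i$, make steps at $E_1,\dots,E_N$ on every chain attached to $D_i$. These have degree $-1$. The resulting degree vector is again the extension by zero of the one on $M_0$. This proves the first equality.

For $d_N+e_N$, suppose the extra entry $1$ of such a chain is at $E_l$, with $l\ge2$. Make steps only at $E_1,\dots,E_{l-1}$. They have degree $-1$, and the extra entry moves to $E_{l-1}$. By the bound on $N$, this is possible until the end, when all degrees are nonnegative. ∎

## 3. Proof of Theorem C

Let $P$ be a convex open neighbourhood of $K$, which we shall shrink finitely many times. In case (a), put $k_s=0$ everywhere and write $d$ for $d^\flat$. In case (b), when working on $D_i$, put $k_s=0$ unless $D_i$ is the weak separatrix of a saddle-node at $s$.

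### 3.1 Coordinates, charts and integrals

Let $V_i$ be $\mathcal D_i\simeq\mathbb P^1\times P$ minus the marked sections. Choose an affine coordinate $z$ with its pole on one of them. The manifold $V_i$ is Stein and retracts onto its fibre $V_{i,0}$, so $H^2(V_i,\mathbb Z)=0$.

**Lemma 3.1.** *Let $Y\to P$ be a submersion containing $V_i$ as a hypersurface. Along $V_i$ there are coordinates $(\xi,z,t)$ identifying $Y$ with $(\mathbb C,0)\times V_i$. Any such coordinates given on the fibre $t=0$ extend to $Y$.*

*Proof.* The normal bundle of $V_i$ is trivial. So on a Stein neighbourhood there are a reduced equation $\xi'$ of $V_i$ and an extension $z'$ of $z$. These give coordinates.

Suppose $\xi,z$ are given for $t=0$. Let $p_s(t)$ be the finite marked points. After multiplying $\xi'$ by powers of the functions $z'-p_s(t)$, the unit $\xi/\xi'$ has a logarithm on $t=0$. Now extend $\log(\xi/\xi')$ and $(z-z')/\xi'$ by Theorem B of Cartan. ∎

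At each $s\in\Sigma$, fix coordinates on $M$ in which $D$ is a union of axes. A *chart* is a fibrewise biholomorphism
$$\varphi_s:(\mathcal M,\sigma_s)\to(M,s)$$
that respects the components and is the identity for $t=0$. Charts exist: since $\sigma_s$ is Stein and contractible, there are adapted fibre coordinates along it, and we compose them with the inverse of their value at $t=0$. When working on $D_i\ni s$, we write $\varphi_s=(x,y)$ with $\mathcal D_i=\{x=0\}$. Let $U^*_{s,i}$ be a small punctured neighbourhood of $\sigma_s$ in $\mathcal D_i$.

*Suppose $D_i$ is invariant.* Along the universal cover of $V_{i,0}$, the foliation has a first integral $h_i$ that is a reduced equation of this curve. It satisfies $h_i\circ\gamma=\rho_i(\gamma)\circ h_i$, where $\rho_i$ is the holonomy representation. An *integral* on $\mathcal D_i$ is a $\rho_i$-equivariant reduced equation $f_i$ along the universal cover $\widetilde V_i$, equal to $h_i$ for $t=0$.

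Integrals exist. Indeed, the suspension $Y=(\widetilde V_i\times(\mathbb C,0))/\pi_1(V_i)$ carries an equivariant reduced equation, namely the second coordinate. Its fibre at $0$ is identified with $(M,V_{i,0})$ by $(z,h_i)$. Lemma 3.1, applied to $Y$ and to $\mathcal M$, extends this identification over $P$.

*Suppose $D_i$ is dicritical.* Let $h_i:(M,D_i)\to D_i$ be the projection along the leaves. An *integral* is a map $f_i:(\mathcal M,V_i)\to D_i$, equal to $h_i$ for $t=0$, whose restriction to $V_i$ extends to a fibrewise isomorphism $\mathcal D_i\to D_i$ sending each $\sigma_s$ to $s$.

Along $U^*_{s,i}$, define the *discrepancy*
$$\delta_{s,i}=\begin{cases}\log\big((h_i\circ\varphi_s)/f_i\big)&D_i\text{ invariant},\\ h_i\circ\varphi_s-f_i&D_i\text{ dicritical}.\end{cases}$$
In the second line we use an affine coordinate on $V_{i,0}$. In the first line we work on the universal cover of $U^*_{s,i}$. We fix a branch of $f_i$, and choose the branches of $h_i\circ\varphi_s$ and of the logarithm so that $\delta_{s,i}=0$ for $t=0$. Then $f_i$ and $h_i\circ\varphi_s$ have the same monodromy $\rho\in\mathrm{Diff}(\mathbb C,0)$ around $\sigma_s$.

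A *solution of level* $Z=\sum m_iD_i$ consists of:

* charts at all marked points;
* integrals on all invariant components, and on the dicritical components with $m_i>0$;

such that $x^{m_i}$ divides $\delta_{s,i}$ whenever $m_i>0$. We have shown that a solution of level $0$ exists.

### 3.2 One step

**Lemma 3.2.** *If there is a solution of level $Z$ and $(d-Z)_i\ge-1$, then there is one of level $Z+D_i$. In case (b), this may require an arbitrarily small rotation of the segment $K$.*

*Proof.* Put $m=m_i$. For $s\in\Sigma\cap D_i$, let $n_s$ be the coefficient in $Z$ of the other component through $s$, or $0$ if there is none. Then $Z\cdot D_i=mD_i^2+\sum n_s$. We change charts only by
$$(x,y)\mapsto(xe^u,ye^v),\qquad u,v\in x^my^{n_s}\mathcal O,\qquad u=v=0\ \text{ for } t=0.\tag{2}$$
If $n_s>0$, this changes the discrepancy on the other component by a multiple of $y^{n_s}$. So the conditions on all other components are preserved.

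**Case 1: $D_i$ is invariant.** Write $\rho(w)=w\,r(w)$ with $r$ a unit. Continuation around $\sigma_s$ adds to $\delta=\delta_{s,i}$ the term
$$\log\big(r(f_ie^\delta)/r(f_i)\big),$$
which is divisible by $f_i\delta$. Hence $c_s=\delta\bmod x^{m+1}$ is single-valued. It is a section over $U^*_{s,i}$ of the line bundle
$$\Lambda=\mathcal O(-m\mathcal D_i)|_{\mathcal D_i}\otimes\mathcal O\Big(\sum_s(k_s-n_s)\sigma_s\Big).$$
This bundle has fibre degree $(d-Z)_i\ge-1$ and $P$ is Stein, so $H^1(\mathcal D_i,\Lambda)=0$. Therefore
$$c_s=a-b_s,\tag{3}$$
where $a$ is a section over $V_i$ and $b_s$ is a section near $\sigma_s$. We can make $a$ and $b_s$ vanish for $t=0$, by writing $c_s=\sum t_jc_{s,j}$ and solving for each $j$.

Write $a=a_0(z,t)\xi^m$, and compose $f_i$ with $(\xi,z,t)\mapsto(\xi e^{a_0\xi^m},z,t)$. This adds $a$ to $\log f_i$ modulo $x^{m+1}$. By (3), it remains to find a change (2) that adds
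$$b_s=x^my^{n_s-k_s}b(y,t)$$
to $\log(h_i\circ\varphi_s)$ modulo $x^{m+1}$.

If $k_s=0$, take $u=b_s$ and $v=0$. This works whatever the singularity at $s$ is, and it completes Case 1 for (a).

Now let $k=k_s>0$. Write $\log h_i=\log x+H(x,y)$ and $\eta(y)=\partial_yH(0,y)$. If $\mathcal F$ is given by $\alpha\,dx+x\beta\,dy$, then $\eta=(\beta/\alpha)(0,y)$. Since $\{x=0\}$ is the weak separatrix of a saddle-node, $y\eta(y)=y^{-k}q(y)$ with $q(0)\neq0$. Take $u=0$.

If $m\ge1$, the change adds $y\eta v$ modulo $x^{m+1}$. So take $v=x^my^{n_s}b/q$.

If $m=0$, the change adds $\int_y^{ye^v}\eta$ on $x=0$. We must therefore solve
$$G(y,v):=\int_0^ve^{-kw}q(ye^w)\,dw=y^{n_s}b(y,t).$$
We have $G(y,0)=0$ and $G(0,v)=q(0)(1-e^{-kv})/k$. In particular, $\partial_vG(0,v)$ never vanishes.

* If $n_s>0$, the implicit function theorem gives a solution $v(y,t)\in y^{n_s}\mathcal O$.
* If $n_s=0$, it gives a solution provided that $1-k\,b(0,t)/q(0)$ has no zero on $K$. This function equals $1$ at $t=0$, so a small rotation of $K$ avoids its zeros.

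In both cases the solution can be taken to vanish for $t=0$.

**Case 2: $D_i$ is dicritical and $m\ge1$.** Identify $f_i^*T_{D_i}$ with $T_{\mathcal D_i/P}$ along $\mathcal D_i$. Then $c_s=\delta_{s,i}\bmod x^{m+1}$ is a section over $U^*_{s,i}$ of
$$\Lambda=\mathcal O(-m\mathcal D_i)|_{\mathcal D_i}\otimes T_{\mathcal D_i/P}\Big(-\sum_s(n_s+1)\sigma_s\Big).$$
Its fibre degree is $2-v_i-Z\cdot D_i\ge-1$, so (3) can be solved as before. Add $a$ to $f_i$. Write $b_s=x^my^{n_s+1}b\,\partial_y$, and apply (2) with $u=0$ and $v=x^my^{n_s}b$.

**Case 3: $D_i$ is dicritical and $m=0$.** The hypothesis reads $\sum(n_s+1)\le3$. We need a fibrewise Möbius map $\mu:\mathcal D_i\to D_i$ with the same $n_s$-jet as $\varphi_s|_{\mathcal D_i}$ at each $\sigma_s$. If the sum is less than $3$, prescribe a longer jet at one point to make it $3$.

Three distinct values, an invertible $1$-jet and one other value, or an invertible $2$-jet each determine a unique Möbius map, which depends holomorphically on the data. So $\mu$ exists, and it is the identity for $t=0$. By Lemma 3.1 it extends to an integral $f_i$.

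Near $\sigma_s$ we have $\mu=ye^{v(y,t)}$, where $v\in y^{n_s}\mathcal O$ vanishes for $t=0$. Apply (2) with this $v$ and $u=0$. Then $x$ divides $\delta_{s,i}$. ∎

### 3.3 From a high level to an exact solution

Let $\Theta=T_{\mathcal M/P}(-\log\mathcal D)$. On a component of a fibre with $c$ corners, $\Theta$ is an extension of $\mathcal O(2-c)$ by $\mathcal O$. So $\Theta(-W)$ is nef on every fibre if $W=nA$ with $n$ large. Lemmas 2.1(ii) and 3.2 give, in finitely many steps, a solution of such a level $W=\sum m_iD_i$. All $m_i$ are positive.

Along $U^*_{s,i}$ there is an automorphism $g_{s,i}$ with $f_i\circ g_{s,i}=h_i\circ\varphi_s$, of the form
$$g_{s,i}(\xi,z,t)=\begin{cases}(\xi+\xi^{m_i+1}w,\ z,\ t)&D_i\text{ invariant},\\(\xi,\ z+\xi^{m_i}w,\ t)&D_i\text{ dicritical},\end{cases}$$
where $w$ is holomorphic and vanishes for $t=0$. In the invariant case, compare the coordinate systems $(f_i,z,t)$ and $(h_i\circ\varphi_s,z,t)$ on the universal cover. The resulting map descends because the two systems have the same monodromy. In the dicritical case, compare $(\xi,f_i,t)$ and $(\xi,h_i\circ\varphi_s,t)$.

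Replace $w$ by $\tau w$. Use these maps to reglue neighbourhoods of the $\sigma_s$ to neighbourhoods of the $V_i$, with smaller discs removed so that the overlaps are annuli. This gives a family of trees over $K\times[0,1]$ with the following properties.

* For $\tau=0$ it is $\mathcal M$.
* For $t=0$ it is constant.
* For $\tau=1$, the foliations $\varphi_s^*\mathcal F$ and $\{df_i=0\}$ glue to an unfolding of $\mathcal F$.

On the overlaps, the fields $\partial_\tau$ of the two pieces differ by sections of $\Theta(-W)$ that vanish for $t=0$. Write these differences as $\sum t_jc_j$. There are no triple overlaps, so each $c_j$ is a cocycle. By Lemma 2.2, each $c_j$ is a coboundary.

We obtain a global holomorphic lift of $\partial_\tau$ that preserves $t$, and that equals $\partial_\tau$ on the divisor and on $\{t=0\}$. By compactness, its flow is defined for $\tau\in[0,1]$ near $\mathcal D|_K$. The flow identifies $\mathcal M$ with the family at $\tau=1$. It respects the markings and is the identity for $t=0$. Pulling back the unfolding proves Theorem C. ∎

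## 4. Proof of Theorem A

**Lemma 4.1.** *Two marked trees with the same weighted graph, and with corresponding marked points on each component, are the fibres at $0$ and $1$ of a family of marked trees over $[0,1]$.*

*Proof.* Apply Lemma 3.1 over a point, and then make a Möbius change of $z$ so that all marked points $p_s$ are finite. Each tree is then glued from the pieces $(\mathbb C,0)\times V_i$ and $(\mathbb C^2,0)$ by maps
$$\xi=xy^{l_{s,i}}e^{u(x,y)},\qquad z=p_s+ye^{v(y)}+x\,w(x,y).$$
Here $v$ is holomorphic on a disc, and $u,w$ are holomorphic along the punctured disc.

We have $\sum_sl_{s,i}=-D_i^2$. After multiplying $\xi$ by a rational function of $z$, we may therefore assume that the $l_{s,i}$ are the same for both trees. Join the two configurations $(p_s)$ by a real analytic path of configurations, and interpolate $u,v,w$ linearly. Gluing along small annuli gives the family. Its fibres have the same weighted graph, so they are trees. ∎

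Mark $M_N$ by its corners and by the points of the strict transform of $C$. The vectors in Theorem C are then $d_N$ and $d^\flat_N$. By Lemma 2.3, $o(d_N^\flat)=0$. Theorem C(a) and Lemma 4.1 prove part 1, with the marked points prescribed as well.

The two ends of the unfolding are topologically equivalent. Indeed, patch the local fields $\partial_t$ by a partition of unity and integrate over $[0,1]$. The resulting diffeomorphism preserves the divisor and the leaves, so it descends to a homeomorphism of $(\mathbb C^2,0)$.

For part 2, note that $M_N$ is an embedded resolution of $S$. Perform the corresponding blow-ups for $S'$. This gives trees $M'_N\to M'_0$ with the same graphs. Mark the corners, the points of $S'$, and arbitrary points corresponding to the divergent branches of $C$. Unfold $\mathcal F$ onto this marked tree.

Local analytic types are preserved. So $S$ is carried to a convergent curve $S''$, equisingular to $S'$, which passes through the same points of $M'_N$ as $S'$. Divergent branches remain divergent.

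Let $f'$ and $f''$ be reduced equations of $S'$ and $S''$, and let $\mu$ be their common Milnor number. On $M'_0$, corresponding branches have contact at least $N$. So $f'$ vanishes to order at least $N$ on each normalized branch of $S''$. The conductor exponents and branch multiplicities of $S''$ depend only on its equisingularity type. Hence, for $N$ large in terms of this type,
$$f'\in(f'')+\mathfrak m^{\mu+2}.$$
Thus $f'\equiv uf''\bmod\mathfrak m^{\mu+2}$, and $u$ is a unit because the multiplicities agree. A function with Milnor number $\mu$ is $(\mu+1)$-determined [GLS, §I.2]. So a change of coordinates sends $S''$ to $S'$.

The same argument with formal power series applies to $C$. ∎

## 5. Proof of Theorem B

Write $B=B_N$, and let $\mathcal U\to B$ be the tautological family of trees. In this section, $\mathcal G$ denotes any foliation on some $M_b$ that is linked to the lift of $\mathcal F$. Put $\Theta=T_{M_b}(-\log D)$, and let $\Theta_{\mathcal G}\subset\Theta$ be the subsheaf of fields tangent to $\mathcal G$.

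### 5.1 The obstruction space

**Lemma 5.1.** *The image of $H^1(\Theta_{\mathcal G})$ in $H^1(\Theta)$ has codimension $o$.*

*Proof.* The cokernel is $H^1(Q)$, where $Q=\Theta/\Theta_{\mathcal G}$ is a subsheaf of the normal bundle $N_{\mathcal G}$. Let $D'$ be the invariant part of $D$.

At regular points of $\mathcal G$, we have $Q=N_{\mathcal G}(-D')$. The same holds at singular corners, where $\mathcal G$ is given by $ay\,dx+bx\,dy$ with $a$ or $b$ a unit.

The remaining singular points lie one on each $E_N$. There $\mathcal G$ is given by $\alpha\,dx+x\beta\,dy$, and $Q=(\alpha,\beta)\,N_{\mathcal G}(-D')$. Since the singularity is reduced, $\beta(0)\ne0$ or $\partial_y\alpha(0)\ne0$. In either case, the ideal $(\alpha,\beta)$ contains the equation of a disc through the point and transverse to $D$. Let $\Gamma$ be the union of these discs, and put $L=N_{\mathcal G}(-D'-\Gamma)$. Then
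$$L\subset Q\subset L(\Gamma).$$
Both quotients are supported on the Stein curve $\Gamma$, so
$$h^1(L)\ge h^1(Q)\ge h^1(L(\Gamma)).$$

We compute the degrees of $L$. On a dicritical component, $N_{\mathcal G}|_{D_i}=T_{D_i}$, so $L\cdot D_i=2-v_i$. On an invariant component, the index formula [B, Ch. 2] reads
$$N_{\mathcal G}\cdot D_i=D_i^2+\sum_s\operatorname{ord}_y\alpha(0,y).$$
The sum is over the singular points on $D_i$, in coordinates where $D_i=\{x=0\}$. The order is $k_s+1$ if $D_i$ is a weak separatrix, and $1$ otherwise. These singular points are exactly the points where $D_i$ meets the rest of $D'+\Gamma$.

So $L$ has degrees $d_N$, and $L(\Gamma)$ has degrees $d_N+e_N$. Lemmas 2.1(iv) and 2.3 give $h^1(Q)=o$. ∎

### 5.2 Embedded unfoldings

In a family, a family of $(-1)$-curves can be blown down to a section of a smooth family [FN]. So a germ of family deforming $M_b$ blows down to a germ of smooth family with a section. Choosing fibre coordinates that extend the given ones identifies the family with $g^*\mathcal U$, for a map $g:(P,0)\to(B,b)$. An unfolding with such coordinates will be called *embedded*.

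**Lemma 5.2.** *The Kodaira–Spencer map $\kappa:T_bB\to H^1(\Theta)$ is onto. Every vector in its kernel is the velocity of a curve $\exp(t\zeta)\cdot b$, where $\zeta$ is a vector field on $(\mathbb C^2,0)$ vanishing at $0$.*

*Proof.* Cover $D$ by small closed neighbourhoods of the corners and singular points, together with the closures of the components of their complement. These are Stein compact sets which meet along circles, with no triple intersections. A class in $H^1(\Theta)$ is represented by vector fields near the circles. Regluing by their flows gives a family with that Kodaira–Spencer class. This family is induced from $\mathcal U$, so $\kappa$ is onto.

Let $g$ be a curve with $\kappa(g'(0))=0$. Then $\partial_t$ lifts to a field along $M_b$ in $g^*\mathcal U$, tangent to the divisor. By Hartogs' theorem, this field descends to each intermediate blow-up, where it is tangent to the next centre. On $\mathbb C^2$ it has the form $\partial_t+\zeta$ with $\zeta(0)=0$. After moving the family by $\exp(-t\zeta)$, we have $\zeta=0$. Then, by induction, every centre has velocity zero. ∎

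The Kodaira–Spencer classes of an unfolding come from $H^1(\Theta_{\mathcal G})$, by local triviality. Lemmas 5.1 and 5.2 therefore give, for every embedded unfolding and at every parameter,
$$\operatorname{rank}dg\le\dim B-o.\tag{4}$$
Call a germ of embedded unfolding *full* if equality holds at its base point.

**Lemma 5.3.** *Any two germs of embedded unfoldings of $\mathcal G$ are restrictions of a third. Full unfoldings exist.*

*Proof.* Use the cover from Lemma 5.2. A germ of unfolding is a product near the small sets, provided they are small enough. It is also a product near each of the other sets. Indeed, the local lifts of $\partial_{t_1}$ tangent to the foliation and the divisor differ by sections of a coherent sheaf. So they can be glued on a Stein compact set. We integrate the resulting field, and repeat with the other parameters.

The unfolding is thus obtained by regluing $M_b\times P$ along the circles. The gluing maps are automorphisms over $P$ that preserve $D\times P$ and the product foliation, and that are the identity for $t=0$. Conversely, any such maps define an unfolding.

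Given unfoldings over $P_1$ and $P_2$, compose their gluing maps. This gives an unfolding over $P_1\times P_2$ that restricts to both. After blowing down, the two systems of fibre coordinates agree over the origin, so they have a common extension. This proves the first statement.

Regluing by flows realizes every class in $H^1(\Theta_{\mathcal G})$. Moving the coordinates of the product unfolding by $\exp(t\zeta)$ realizes every vector in $\ker\kappa$. Combining finitely many of these unfoldings gives a full one. ∎

### 5.3 The global structure

By (4) and semicontinuity, a full unfolding has constant rank near its base point. Its image is therefore a germ $W(\mathcal G)$ of submanifold of $B$, of codimension $o$. This germ does not depend on the full unfolding. Indeed, by Lemma 5.3, any two such images lie in a third of the same dimension.

Let $\mathfrak S$ be the set of all germs of complex submanifolds of $B$ of codimension $o$. Give it the topology whose basic open sets consist of the germs of one submanifold at each of its points. By the identity principle, $\mathfrak S$ is Hausdorff. It is a complex manifold, not second countable, and the base point map $\mathfrak S\to B$ is an immersion. Let $\mathfrak R\subset\mathfrak S$ be the set of all germs $W(\mathcal G)$. Its image in $B$ is $R_N$.

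*The set $\mathfrak R$ is open.* A full unfolding is still full at nearby parameters $t$. So $W(\mathcal G_t)$ is the germ of $W(\mathcal G)$ at $g(t)$, and $g$ is a submersion onto $W(\mathcal G)$.

*The set $\mathfrak R$ is connected.* By Lemma 5.3, every germ of embedded unfolding is a restriction of a full one. Hence $t\mapsto W(\mathcal G_t)$ is continuous along every embedded unfolding.

A change of coordinates $\phi$ is joined to its linear part by $\phi(t\,\cdot)/t$, and $GL_2(\mathbb C)$ is connected. So the component of $\mathfrak R$ containing $W(\mathcal G)$ does not depend on the coordinates. Every unfolding can be embedded locally, so this component is the same for all linked foliations.

A Riemannian metric on $B$ pulls back to $\mathfrak R$, so the connected manifold $\mathfrak R$ is second countable. This is the Poincaré–Volterra argument. The main assertion and part 1 follow.

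Suppose $o=0$. Then $R_N$ is open. Given $b\in B$, choose a real analytic path $g$ from the point representing $M_N$ to $b$, and extend it holomorphically near $[0,1]$. Mark $g^*\mathcal U$ by the corners and by one section of each $E_N$ through its singular point. Such a section can be chosen to avoid the unique corner of $E_N$. By Lemma 2.3 and Theorem C(b), we have $g(e^{\sqrt{-1}\,\epsilon})\in R_N$ for arbitrarily small $\epsilon$. This proves part 2.

If $\mathcal F$ is of second type, then $d=d^\flat$. So part 3 follows from part 1 and Theorem A. Part 4 is proved in the next section.

## 6. An example with $o=0$ and $R_N\ne B_N$

Let $\mathcal F$ be defined by
$$X=(2xy+x^3)\,\partial_x+(3y^2+2x^2y)\,\partial_y.$$
It has the first integral $I=(y^2/x^3)\,e^{-x^2/y}$. Let $M_0$ be the minimal embedded resolution of the cusp $y^2=x^3$. Its components $D_1,D_2,D_3$ have self-intersections $-3,-2,-1$, and $D_3$ meets the other two.

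The function $x^2/y$ is holomorphic near $D_1\cup D_3$ and vanishes on it. So $I$ restricts to an isomorphism $D_3\to\mathbb P^1$, and $D_3$ is dicritical. The curve $D_1$ is invariant and has a single singular point, a saddle with separatrix $\{x=0\}$.

In the chart $y=x^2w$, we have $D_2=\{x=0\}$ and
$$X=x^2\big((1+2w)\,x\partial_x-w^2\partial_w\big).$$
So $D_2$ is the weak separatrix of a saddle-node with $k_s=1$, whose strong separatrix is $\{y=0\}$.

Let $C$ consist of the two axes and one cuspidal leaf crossing $D_3$. Then $d=(0,1,-1)$. Unloading gives the degree vectors
$$(0,1,-1)\to(-1,0,0)\to(2,0,-1)\to(1,-1,0)\to(1,1,-1)\to(0,0,0).$$
Every step has degree $-1$, so $o=0$.

The curve $C'=\{f=0\}$, where $f=xy(y^2-x^3)$, is equisingular to $C$. Suppose that, for some large $N$, the point of $B_N$ defined by $C'$ lies in $R_N$. The determinacy argument of §4 then gives a linked foliation for which $C$ has become $C'$. Its first three blow-ups form the minimal resolution of $y^2=x^3$, so the chart above still applies.

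Let $X'$ be a vector field with an isolated zero that defines this foliation. The orders of $X'$ along the components are determined by the degrees of the tangent bundle of the foliation, because the intersection form is nondegenerate. These degrees are constant in an unfolding. So $X'$, like $X$, has order $2$ along $D_2$.

Every vector field tangent to $C'$ is a combination of the Euler field $X_E=2x\partial_x+3y\partial_y$ and the Hamiltonian field $X_f$. Indeed, subtracting a multiple of $X_E$ gives a field that annihilates $f$. Write $X'=aX_E+bX_f$. In the chart,
$$X_E=2x\partial_x-w\partial_w,\qquad X_f=x^3\big((3xw^2-1)\,x\partial_x-(7xw^2-6)\,w\partial_w\big).$$
Hence $a/x^2$ is holomorphic, and its restriction $a_0(w)$ to $D_2$ is not identically zero. Moreover,
$$X'/x^2\equiv a_0(w)\,X_E\pmod{x\,\Theta}.$$

So the form $\eta\,dw$ of §3.2 along $D_2$ is $2\,dw/w$, which has only simple poles. This is the connection form induced by the foliation on the conormal bundle of $D_2$, and further blow-ups change it only by logarithmic forms. But $D_2$ must still be the weak separatrix of a saddle-node, which forces a double pole.

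This contradiction shows that $R_N\ne B_N$, and completes the proof of Theorem B. ∎

## References

* [A] M. Artin, *On isolated rational singularities of surfaces*, Amer. J. Math. 88 (1966).
* [B] M. Brunella, *Birational Geometry of Foliations*, IMPA Monographs 1, Springer, 2015.
* [CA] E. Casas-Alvero, *Singularities of Plane Curves*, Cambridge University Press, 2000.
* [CG] G. Calsamiglia, Y. Genzmer, *Classification and moduli spaces of dicritical singularities*, arXiv:1406.6498.
* [FN] A. Fujiki, S. Nakano, *Supplement to "On the inverse of monoidal transformation"*, Publ. RIMS 7 (1971/72).
* [G1] Y. Genzmer, *Construction of foliations with prescribed separatrix*, arXiv:math/0605755.
* [G2] Y. Genzmer, *Rigidity for dicritical germ of foliation in $\mathbb C^2$*, arXiv:math/0701130.
* [G3] Y. Genzmer, *Analytical and formal classifications of quasi-homogeneous foliations in $(\mathbb C^2,0)$*, arXiv:math/0701220.
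* [G4] Y. Genzmer, *The Saito vector field of a germ of complex plane curve*, arXiv:2403.06587.
* [GH] Y. Genzmer, M. E. Hernandes, *On the Saito number of plane curves*, arXiv:2406.13729.
* [GLS] G.-M. Greuel, C. Lossen, E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.
* [KS] K. Knorr, M. Schneider, *Relativexzeptionelle analytische Mengen*, Math. Ann. 193 (1971).
* [La] H. Laufer, *On rational singularities*, Amer. J. Math. 94 (1972).
* [LN] A. Lins Neto, *Construction of singular holomorphic vector fields and foliations in dimension two*, J. Differential Geom. 26 (1987).
* [M] J.-F. Mattei, *Modules de feuilletages holomorphes singuliers I. Équisingularité*, Invent. Math. 103 (1991).
* [MMS] D. Marín, J.-F. Mattei, É. Salem, *Topological moduli space for germs of holomorphic foliations III: complete families*, arXiv:2201.07479.
* [R] O. Riemenschneider, *Familien komplexer Räume mit streng pseudokonvexer spezieller Faser*, Comment. Math. Helv. 51 (1976).
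* [Se] M. Seguy, *Cobordismes et reliabilités équisingulières de singularités marquées de feuilletages holomorphes en dimension deux*, thesis, Toulouse, 2003.
* [Si] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976).
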